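\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsthm,mathtools,bm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{FQuestions*}{Further Questions}

\DeclareMathOperator{\dom}{dom}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\leqT}{\leq_\mathrm{T}}
\newcommand{\geqT}{\geq_\mathrm{T}}

\title{A short proof of a Tennenbaum-like theorem for cohesive powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gonzalez and Shafer that there is a computable linear order $\mc{L}$ such that $\mc{P}''$ has $\pa$-degree relative to $0''$ for every presentation $\mc{P}$ of every cohesive power of $\mc{L}$. Our order is an explicit sum of finite orders, and the verification works directly from the definition of a cohesive power. The same argument gives more: $\mc{P}''$ computes $0'''$, and $\mc{L}$ has order-type $\omega$. The latter answers a question of Gonzalez and Shafer.
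\end{abstract}

\maketitle

\section{Introduction}

We study how hard it can be to present a cohesive power of a computable linear order. The cohesive power $\prod_C \mc{A}$, introduced by Dimitrov~\cite{Dim}, consists of the partial computable functions into a computable structure $\mc{A}$, compared according to their eventual behavior on a cohesive set $C$. When $\mc{A}$ is the standard model of arithmetic, Tennenbaum's theorem prevents $\prod_C \mc{A}$ from having a computable presentation (see~\cite[Theorem~1.1]{GS}). For linear orders, Dimitrov, Harizanov, Morozov, Shafer, Soskova, and Vatev~\cite{DHMSSV} and Shafer~\cite{Sha} realize many shuffle sums inside cohesive powers of computable copies of $\omega$, but the resulting order-types are computably presentable. Gonzalez and Shafer obtain an analog of Tennenbaum's theorem.

\begin{Theorem}[{\cite[Theorem~4.3]{GS}}]\label{thm-GS}
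Some computable linear order $\mc{L}$ has the following property. Whenever $C$ is cohesive and $\mc{P}$ is a presentation of $\prod_C \mc{L}$, the set $\mc{P}''$ has $\pa$-degree relative to $0''$. In particular, $\mc{P}$ is not computable.
\end{Theorem}

They ask whether a computable copy of $\omega$ can have no computably presentable cohesive power~\cite[Question~(2)]{GS}. We give a simpler proof of Theorem~\ref{thm-GS}, which also answers this question affirmatively.

The proof in~\cite{GS}, the only earlier one that we know of, encodes a separator of two $\Sigma_3$ sets. The two sets compete in a priority construction over whether certain intervals have maximum elements, and the intervals are located by delimiters in the style of Jockusch and Soare~\cite{JS}. The verification commutes cohesive products with generalized sums, uses the structure of $\prod_C (\Nb; <)$, and finally passes from a cohesive product to a cohesive power.

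We need none of these steps. We encode a single $\Pi_3$ set $X$ into the order
\begin{align*}
\mc{L} \quad=\quad \sum_{n \geq 1} \sum_{k=1}^{n} \bigl(F_{n,k} + \bm{k} + F_{n,k}^*\bigr),
\end{align*}
where $F_{n,k}$ is a finite set of numbers given by a one-line formula and ${}^*$ denotes reversal. As $n$ varies, the middle copies of $\bm{k}$ yield $k$ consecutive points of $\prod_C \mc{L}$. To name an immediate neighbor of these points, one must compute $\max F_{n,k}$ for almost every $n \in C$. This is impossible exactly when $k \in X$. It follows with little further work that $X$ is the set of sizes of the finite blocks of $\prod_C \mc{L}$.

Several ideas in the argument come from earlier work. Coding by block sizes is classical (see~\cite{Ler, AJK}), and the introduction of~\cite{GS} points out that a properly $\Pi_3$ set of block sizes would rule out computable copies. Finite orders whose cohesive products have no maximum element are built in~\cite[Section~4]{DHMSSV}, and the use of halting times against effective ultrapowers goes back to Feferman, Scott, and Tennenbaum~\cite{FST}. From~\cite{GS} we take the use of a maximum element to carry one bit, the bounded approximation to a $\Sigma_3$ predicate used there for graphs, and the exclusion of unwanted finite blocks by computing long chains of successors. The new ingredient is Lemma~\ref{lem-Sets}. There a $\Sigma_3$ witness imposes a computable deadline on all but finitely many diagonalizations, and cohesiveness takes care of the finitely many that remain. Both outcomes of the $\Sigma_3$ question are then under control, so no competing set is needed.

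Section~\ref{sec-bak} fixes definitions. Section~\ref{sec-enc} defines the sets $F_{n,k}$, and Section~\ref{sec-lo} proves Theorem~\ref{thm-GS} in its stronger form (Theorem~\ref{thm-Main}). Section~\ref{sec-graph} is an independent remark on the result of~\cite{GS} for graphs, and Section~\ref{sec-q} lists two questions.

\section{Background}\label{sec-bak}

\subsection*{Computability notation and definitions}

We use only basic facts about the jump and the arithmetical hierarchy, as in~\cite{Soa}. Fix a standard list $(\varphi_e)_{e \in \Nb}$ of the partial computable functions, and let $W_e = \dom(\varphi_e)$. `Almost every' means `all but finitely many,' and $A \subseteq^* B$ says that almost every element of $A$ is in $B$. An infinite set $C \subseteq \Nb$ is \emph{cohesive} if every c.e.\ set that contains infinitely many elements of $C$ contains almost every element of $C$. A set has \emph{$\pa$-degree relative to $Z$} if it computes a $g \colon \Nb \to \{0,1\}$ such that $g(e) \neq \varphi_e^Z(e)$ whenever $\varphi_e^Z(e)\da$.

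\subsection*{Linear orders}

A \emph{presentation} of a countable structure is an isomorphic copy whose domain is a subset of $\Nb$. As an oracle, it is the join of its domain and its relations. We write $\bm{k}$ for the $k$-element linear order.

A \emph{run of length $k$} in a linear order is a sequence $x_1 \prec \cdots \prec x_k$ with no element strictly between $x_i$ and $x_{i+1}$ for $1 \leq i < k$. The \emph{blocks} of the order are the classes of the equivalence relation `only finitely many elements lie between $x$ and $y$.' Thus every run lies in one block, and a block of size $k$ is a run of length $k$ whose first element has no immediate predecessor and whose last element has no immediate successor.

\subsection*{Cohesive powers}

\begin{Definition}[\cite{Dim}]
Let $\mc{L}$ be a computable linear order, and let $C$ be cohesive. The elements of $\prod_C \mc{L}$ are the classes $[\alpha]$ of partial computable functions $\alpha$ such that $\alpha(m)\da \in |\mc{L}|$ for almost every $m \in C$. Here $[\alpha] = [\beta]$ if $\alpha(m) = \beta(m)$ for almost every $m \in C$, and $[\alpha] \prec [\beta]$ if $\alpha(m) \prec \beta(m)$ for almost every $m \in C$.
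\end{Definition}

Requiring every value of $\alpha$ to lie in $|\mc{L}|$ gives the same structure because $|\mc{L}|$ is computable. The order $\prod_C \mc{L}$ is linear by cohesiveness. We use just one instance of the {\L}o\'{s} theorem of~\cite{Dim}, and we prove it directly.

\begin{Lemma}\label{lem-Run}
Elements $[\alpha_1], \dots, [\alpha_k]$ form a run in $\prod_C \mc{L}$ if and only if $\alpha_1(m), \dots, \alpha_k(m)$ form a run in $\mc{L}$ for almost every $m \in C$.
\end{Lemma}

\begin{proof}
We may assume that $k = 2$ and that $[\alpha_1] \prec [\alpha_2]$. Let $\theta(m)$ search for an element strictly between $\alpha_1(m)$ and $\alpha_2(m)$. If $C \subseteq^* \dom(\theta)$, then $[\alpha_1] \prec [\theta] \prec [\alpha_2]$, and both conditions fail. Otherwise, by cohesiveness, nothing lies between $\alpha_1(m)$ and $\alpha_2(m)$ for almost every $m \in C$, and both conditions hold.
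\end{proof}

\section{Encoding information into maxima of finite sets}\label{sec-enc}

The sets below consist of halting times, together with some padding. Membership in them is decidable, but their maxima may be hard to find.

\begin{Lemma}\label{lem-Sets}
Let $X$ be a $\Pi_3$ set. There are finite sets $F_{n,k} \subseteq \Nb$, for $n, k \in \Nb$, such that $\{0, \dots, n\} \subseteq F_{n,k}$, the relation $s \in F_{n,k}$ is computable, and the functions $f_k(n) = \max F_{n,k}$ satisfy the following.
\begin{enumerate}[(1)]
\item\label{it-In} If $k \in X$, then no partial computable function agrees with $f_k$ on an infinite set.

\smallskip

\item\label{it-Out} If $k \notin X$, $C$ is cohesive, and $\nu$ is partial computable with $C \subseteq^* \dom(\nu)$, then there is a partial computable $\mu$ with $\mu(m) = f_k(\nu(m))$ for almost every $m \in C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
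Fix a computable relation $R$ such that $k \notin X$ if and only if $\exists \ell\, \forall i\, \exists j\, R(k,\ell,i,j)$. Define the \emph{halting times} and the \emph{deadlines}
\begin{align*}
t_e(n) &= \min\{s : \text{$\varphi_e(n)$ halts within $s$ steps with output less than $s$}\},\\
d_{k,\ell}(n) &= \min\{s : (\forall i < n)(\exists j < s)\, R(k,\ell,i,j)\},
\end{align*}
where $\min \emptyset = \infty$. Let
\begin{align*}
F_{n,k} \;=\; \{0, \dots, n\} \;\cup\; \bigl\{t_e(n) \;:\; e \leq n \text{ and } t_e(n) < d_{k,\ell}(n) \text{ for all } \ell \leq e\bigr\}.
\end{align*}
This is a finite set of natural numbers. For $s \in \Nb$, the relations $s = t_e(n)$ and $s < d_{k,\ell}(n)$ are computable, and therefore so is the relation $s \in F_{n,k}$.

For~\ref{it-In}, suppose that $k \in X$. For each $\ell$ there is an $i$ such that $\forall j\, \neg R(k,\ell,i,j)$, so $d_{k,\ell}(n) = \infty$ for almost every $n$. Now fix $e$. For almost every $n \in \dom(\varphi_e)$, we have $n \geq e$ and $d_{k,\ell}(n) = \infty$ for all $\ell \leq e$. For such $n$ we have $t_e(n) \in F_{n,k}$, and hence $\varphi_e(n) < t_e(n) \leq f_k(n)$.

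For~\ref{it-Out}, fix $\ell$ such that $\forall i\, \exists j\, R(k,\ell,i,j)$. Then $d_{k,\ell}$ is a total computable function, and $d_{k,\ell}(n)$ bounds the halting times that the indices $e \geq \ell$ contribute to $F_{n,k}$. Let
\begin{align*}
E = \{e < \ell : C \subseteq^* \dom(\varphi_e \circ \nu)\}.
\end{align*}
If $e < \ell$ is not in $E$, then $\varphi_e(\nu(m))\ua$ for almost every $m \in C$ by cohesiveness. So for almost every $m \in C$, writing $n = \nu(m)$, the number
\begin{align*}
b(m) = \max\bigl(\{n,\, d_{k,\ell}(n)\} \cup \{t_e(n) : e \in E\}\bigr)
\end{align*}
is finite and is an upper bound for $F_{n,k}$. As $E$ is a fixed finite set, $b$ is partial computable when $\infty$ is read as divergence. Let $\mu(m)$ be the greatest $s \leq b(m)$ in $F_{\nu(m),k}$.
\end{proof}

\section{A copy of \texorpdfstring{$\omega$}{omega} with no computably presentable cohesive power}\label{sec-lo}

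We first turn Lemma~\ref{lem-Sets} into a statement about blocks. Theorem~\ref{thm-GS} then follows by counting quantifiers.

\begin{Theorem}\label{thm-Blocks}
Let $X \subseteq \Nb \setminus \{0\}$ be a $\Pi_3$ set. There is a computable copy $\mc{L}$ of $\omega$ such that for every cohesive set $C$, the set of sizes of the finite blocks of $\prod_C \mc{L}$ is exactly $X$.
\end{Theorem}

\begin{proof}
Take $F_{n,k}$ and $f_k$ from Lemma~\ref{lem-Sets}, and let $\mc{L} = \sum_{n \geq 1} \sum_{k=1}^{n} (F_{n,k} + \bm{k} + F_{n,k}^*)$. Explicitly, $\mc{L}$ is the lexicographic order on the following tuples of integers, where $1 \leq k \leq n$:
\begin{align*}
(n,k,0,s) \text{ for } s \in F_{n,k}, \qquad (n,k,1,j) \text{ for } 1 \leq j \leq k, \qquad (n,k,2,-s) \text{ for } s \in F_{n,k}.
\end{align*}
This order is computable, and it has type $\omega$ because the summands are finite and non-empty. Call the middle part of a summand its \emph{core} and the two outer parts its \emph{wings}. The immediate neighbors of the core of summand $(n,k)$ are
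\begin{align}\label{eq-Nbr}
(n,k,0,f_k(n)) \quad\text{on the left} \qquad\text{and}\qquad (n,k,2,-f_k(n)) \quad\text{on the right}. \tag{$*$}
\end{align}
Fix a cohesive set $C$ and a $k \geq 1$.

\medskip

\emph{Suppose that $k \in X$.} For $1 \leq j \leq k$ and $n \geq k$, let $\alpha_j(n) = (n,k,1,j)$. Then $[\alpha_1], \dots, [\alpha_k]$ is a run by Lemma~\ref{lem-Run}. If some $[\beta]$ extended this run at either end, then by Lemma~\ref{lem-Run} and~\eqref{eq-Nbr}, the last coordinate of $\beta(n)$ would have absolute value $f_k(n)$ for almost every $n \in C$. This contradicts Lemma~\ref{lem-Sets} item~\ref{it-In}. So the run is a block of size $k$.

\medskip

\emph{Suppose conversely that $[\alpha_1] \prec \cdots \prec [\alpha_k]$ is a block.} We first show that it comes from cores of size $k$. Let $D$ be the computable set of elements of $\mc{L}$ that lie either in a wing or in a core of size greater than $k$. From $x \in D$ we can compute a run of length $k+1$ that contains $x$. It suffices to find a run of at least this length and trim it. Let $n$ and $s$ be the first and last coordinates of $x$.
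\begin{itemize}
\item If $x$ is in a core, take that core.
\item If $x$ is in a wing and $n \geq k$, take the elements of that wing whose last coordinate has absolute value at most $\max\{n, |s|\}$. There are at least $n+1$ of them.
\item Only finitely many $x$ have $n < k$. For these, store suitable runs of $\mc{L} \cong \omega$ in a finite table.
\end{itemize}

Assume that, for some $j$, we have $\alpha_j(m) \in D$ for infinitely many, and hence almost every, $m \in C$. Let $\theta_0(m), \dots, \theta_k(m)$ be the run computed from $\alpha_j(m)$. Some $r \leq k$ satisfies $\theta_r(m) = \alpha_j(m)$ for infinitely many, and hence almost every, $m \in C$. By Lemma~\ref{lem-Run}, $[\theta_0], \dots, [\theta_k]$ is then a run of length $k+1$ containing $[\alpha_j]$. This is impossible because the block of $[\alpha_j]$ has size $k$.

Thus for almost every $m \in C$, the elements $\alpha_1(m), \dots, \alpha_k(m)$ all lie in cores of size at most $k$, and they form a run by Lemma~\ref{lem-Run}. Distinct cores are separated by non-empty wings, so this run is one entire core of size $k$. Hence $\alpha_1(m) = (\nu(m),k,1,1)$ for almost every $m \in C$, where $\nu(m)$ is the first coordinate of $\alpha_1(m)$.

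If $k \notin X$, take $\mu$ as in Lemma~\ref{lem-Sets} item~\ref{it-Out}. By~\eqref{eq-Nbr} and Lemma~\ref{lem-Run}, the function $m \mapsto (\nu(m),k,0,\mu(m))$ represents an immediate predecessor of $[\alpha_1]$, which is a contradiction. Therefore $k \in X$.
\end{proof}

\begin{Theorem}\label{thm-Main}
There is a computable copy $\mc{L}$ of $\omega$ such that $\mc{P}'' \geqT 0'''$ for every cohesive set $C$ and every presentation $\mc{P}$ of $\prod_C \mc{L}$. In particular, $\mc{P}''$ has $\pa$-degree relative to $0''$, and $\mc{P}$ is not computable.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm-Blocks} to the $\Pi_3$ set $X = \{e+1 : e \notin 0'''\}$, and let $\mc{P}$ be a presentation of $\prod_C \mc{L}$. For $k \geq 1$, we have $k \in X$ if and only if $\mc{P}$ has a run $x_1, \dots, x_k$ such that $x_1$ has no immediate predecessor and $x_k$ has no immediate successor. Relative to $\mc{P}$, being a run is $\Pi_1$, and the other two conditions are $\Pi_2$. So $X$ is $\Sigma_3$ relative to $\mc{P}$, which means that the complement of $0'''$ is c.e.\ in $\mc{P}''$. The set $0'''$ itself is c.e.\ in $0'' \leqT \mc{P}''$. Therefore $0''' \leqT \mc{P}''$, and so $\mc{P}$ is not computable.

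Finally, $0'''$ computes the function $g$ given by $g(e) = 1$ if $\varphi_e^{0''}(e)\da = 0$ and $g(e) = 0$ otherwise. This $g$ witnesses that $\mc{P}''$ has $\pa$-degree relative to $0''$.
\end{proof}

This completes the proof of Theorem~\ref{thm-GS}, and it answers both parts of~\cite[Question~(2)]{GS}.

\section{A remark on graphs}\label{sec-graph}

Gonzalez and Shafer also encode $0''$ into the cohesive powers of a graph, which are defined as above with the edge relation in place of $\prec$. That argument is already short and is independent of Theorem~\ref{thm-GS}. We note only that their construction can be run with a $\Pi_2$ set instead of a $\Sigma_3$ set.

\begin{Proposition}[{\cite[Theorem~3.3 and Corollary~3.4]{GS}}]
For some computable graph $\mc{G}$, all presentations of all cohesive powers $\prod_C \mc{G}$ compute $0''$. If $C$ is $\Delta_2$, then $0''$ also computes a presentation of $\prod_C \mc{G}$.
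\end{Proposition}

\begin{proof}
Start with vertices $a_n$ for $n \in \Nb$. For each $e$ and $n$, once $W_e$ is seen to have at least $n$ elements, attach to $a_n$ one cycle of length $e+3$ whose other vertices are new. These are the only cycles of $\mc{G}$. Let $a = [n \mapsto a_n]$. If $W_e$ is infinite, then from $n$ we can compute a cycle of length $e+3$ through $a_n$, which gives such a cycle through $a$. Conversely, such a cycle through $a$ gives one through $a_n$ for almost every $n \in C$, so $W_e$ is infinite. Thus the $\Pi_2$-complete set $\{e : \text{$W_e$ is infinite}\}$, and with it every $\Pi_2$ set, is c.e.\ in any presentation $\mc{P}$. Applying this to $0'$ and its complement gives $0' \leqT \mc{P}$. Hence $0''$ is c.e.\ in $\mc{P}$, as is its $\Pi_2$ complement, so $0'' \leqT \mc{P}$.

If $C$ is $\Delta_2$, then $C \subseteq^* W_e$ and $C \subseteq^* \Nb \setminus W_e$ are complementary $\Sigma_3$ conditions on $e$. So $0''$ decides which indices represent vertices of $\prod_C \mc{G}$ and which pairs represent equal or adjacent vertices. Taking the least index of each vertex gives the presentation.
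\end{proof}

\section{Further questions}\label{sec-q}

Theorem~\ref{thm-Blocks} prescribes the sizes of the finite blocks but not their arrangement. It therefore does not settle~\cite[Question~(1)]{GS}, which asks for a particular shuffle sum. Two other questions arise from the proof.

\begin{FQuestions*}\
\begin{enumerate}[(1)]
\item For which sets $X$ beyond the $\Pi_3$ sets does the conclusion of Theorem~\ref{thm-Blocks} hold?

\medskip

\item The bound $\mc{P}'' \geqT 0'''$ is compatible with $\mc{P} \leqT 0'$. Is there a computable copy of $\omega$ none of whose cohesive powers has a $\Delta_2$ presentation?
\end{enumerate}
\end{FQuestions*}

\end{document}
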